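\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\rp}{\mathbb{RP}^{n-1}}
\newcommand{\p}{Pos_{n,2d}}
\newcommand{\sq}{Sq_{n,2d}}
\newcommand{\II}{I_{2,2d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle }
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\begin{document}

\title{An Alexander--Hirschowitz Theorem for Nonnegative Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine, for every degree and every number of variables, how many zeroes of a nonnegative form can be moved independently of each other. Let $N$ be the dimension of the space of forms of degree $2d\geq 4$ in $n\geq 3$ variables. For every $k<N/n$ there is an open set of configurations of $k$ real points on which the corresponding face of the cone of nonnegative forms has dimension $N-nk$. These configurations are the exact zero sets of nonnegative forms with nondegenerate zeroes, with two exceptions: nine points for ternary sextics and eight points for quaternary quartics. Thus nonnegative forms attain the bound of the Alexander--Hirschowitz theorem. In fixed degree this is of order $n^{2d-1}$ zeroes, while sums of squares stop at order $n^d$. We also show that the general face of this kind has an irreducible algebraic boundary, and that every proper secant variety of the Veronese variety lies in the algebraic boundary of the moment cone.
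\end{abstract}
\maketitle

\section{Introduction}

Hilbert constructed nonnegative polynomials that are not sums of squares by prescribing their zeroes \cite{Hil}. A zero of a nonnegative polynomial is a singular point, while a zero of a sum of squares is a common zero of polynomials of half the degree. These two requirements lead to different interpolation problems. Reznick developed this observation into a general method \cite{Rez}, and it underlies Blekherman's description of the inequalities that separate the two classes in the smallest cases \cite{Bl12}.

We write $P_{n,2d}$ for the space of real forms of degree $2d$ in $n$ variables, and $\p$ and $\sq$ for the cones of nonnegative forms and of sums of squares in it. Throughout,
$$n\geq 3,\qquad d\geq 2,\qquad N=\dim P_{n,2d}=\binom{n+2d-1}{2d}.$$

\subsection{Faces of $\p$ and $\sq$.}

A finite set $S\subset\rp$ determines the exposed faces
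$$\p(S)=\{p\in\p \mid p|_S=0\},\qquad \sq(S)=\{p\in\sq\mid p|_S=0\}.$$
Let $I_{1,m}(S)$ be the space of forms of degree $m$ vanishing on $S$, and let $\II(S)$ be the space of forms of degree $2d$ that are singular at each point of $S$. Then $\p(S)\subseteq \II(S)$. We say that $S$ is \emph{independent} if $\dim \II(S)=N-n|S|$. By the Alexander--Hirschowitz theorem \cite{AH}, a general set of $k$ points is independent whenever $nk<N$.

This gives an upper bound for the dimension of the face, and the problem is to decide when the bound is attained. Blekherman \cite{Bl09} and Blekherman, Iliman and Kubitzke \cite{BIK} proved that it is attained by general sets of
\begin{equation}\label{oldrange}
k\leq \binom{n+d-1}{d}-n
\end{equation}
points, and deduced large dimensional gaps between $\p(S)$ and $\sq(S)$. Like Hilbert, they perturb a sum of squares that vanishes on $S$. No such argument can reach $\binom{n+d-1}{d}$ general points, since no square vanishes there. For quartics, Blekherman found an open set of configurations of this size that carry no nonnegative form at all \cite[Section 2.3]{Bl09}. Nonnegative forms with many more zeroes are known \cite{CLR}, but those zeroes are in special position, for instance on a grid.

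\subsection{The Number of General Zeroes.}

We show that nonnegative forms reach the end of the Alexander--Hirschowitz range. Let $Z(p)$ be the zero set of $p$ in $\rp$. As in \cite{Bl09}, a nonnegative form is \emph{round} at a zero if its Hessian there, taken in an affine chart, is positive definite.

\begin{defin}
A finite set $S\subset\rp$ is positively independent if it is independent and there is a form $p\in\p$ with $Z(p)=S$ that is round at every point of $S$.
\end{defin}

Positive independence is an open condition, and it implies $\dim\p(S)=N-n|S|$ (Lemma \ref{open}). We call the triples $(n,2d,k)=(3,6,9)$ and $(4,4,8)$ \emph{exceptional}.

\begin{theorem}\label{main}
There is a positively independent set of $k$ points if and only if $nk<N$ and $(n,2d,k)$ is not exceptional.
\end{theorem}

The two exceptions occur exactly in the two smallest cases in which $\p\neq\sq$. They do not affect the dimensions of the faces:

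\begin{cor}\label{fulldim}
For all $n$, $d$ and $k$ there is a nonempty open set of configurations $S$ of $k$ points such that $\p(S)$ is full dimensional in $\II(S)$. If $nk<N$, this set can be chosen so that
$$\dim\p(S)=N-nk.$$
\end{cor}

For fixed $d$ the range \eqref{oldrange} has about $n^d/d!$ points, and Theorem \ref{main} gives about $n^{2d-1}/(2d)!$. For most values of $k$, then, the faces that we find contain no nonzero sum of squares.

The proof adds one zero at a time. The step itself is classical: move inside a face until its boundary is reached. The difficulty is that the new zero might be confined to a special subvariety determined by the old ones, or that a whole curve of zeroes might appear. The first of these does happen in the exceptional cases. The following theorem shows that otherwise neither occurs at a general boundary point. The boundary of $\p(S)$ is always taken inside $\II(S)$.

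\begin{theorem}\label{boundary}
Suppose that $k\geq\max(n+1,6)$, that $n(k+1)<N$, and that $(n,2d,k+1)$ is not exceptional. The following holds for all $S$ in a dense open subset of the positively independent configurations of $k$ points.
\begin{enumerate}
\item The boundary of $\p(S)$ has a dense subset consisting of forms $f$ that have exactly one zero $s_0$ outside $S$, are round at all their zeroes, and for which $S\cup\{s_0\}$ is positively independent.
\item The Zariski closure of the boundary of $\p(S)$ is an irreducible hypersurface.
\end{enumerate}
\end{theorem}

Section \ref{examples} contains examples, including the two exceptions. In Section \ref{double} we recall the classification of weakly defective Veronese varieties, which says that a general form singular at general points has only isolated singularities. We also prove a variant of the infinitesimal Bertini theorem of Chiantini and Ciliberto \cite{CC}. In Section \ref{bdsection} we show that a new zero in special position produces linear relations among the conditions of double vanishing. In Section \ref{gensection} we use these relations to construct forms that are singular along curves. Nonnegativity forces the curves to be transverse to the set of special configurations. Sliding the points along them, we reach general configurations and contradict the classification. Section \ref{gaps} gives the consequences for sums of squares and for the dual cone.

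The argument proves existence and does not produce explicit configurations. It also says nothing new about the dimension of $\sq(S)$ when $S$ is small.

\section{Examples}\label{examples}

\subsection{Four Points in the Plane.}\label{four}
For ternary quartics $N=15$, and \eqref{oldrange} covers $k\leq 3$. The form $(x^2-z^2)^2+(y^2-z^2)^2$ has four round zeroes, no three of them collinear. All such quadruples are projectively equivalent, so this one is independent. Hence it is positively independent.

\subsection{The Two Exceptions.}

\begin{prop}\label{exceptions}
Let $(n,2d,k)$ be exceptional and let $S$ be an independent set of $k$ points. Then $\p(S)$ is full dimensional in $\II(S)$, but $S$ is not positively independent.
\end{prop}

\begin{proof}
Nine points in the plane lie on a cubic $q$. Since $\dim\II(S)=28-27=1$, this space is spanned by $q^2$. Eight points in $\mathbb{RP}^3$ lie on two linearly independent quadrics $q_1,q_2$. Since $\dim\II(S)=35-32=3$, this space is spanned by $q_1^2$, $q_2^2$ and $(q_1+q_2)^2$. In both cases $\II(S)$ is spanned by squares, and the Hessian of any of its elements at a point of $S$ has rank at most $n-2$.
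\end{proof}

Nonnegative ternary sextics and quaternary quartics with ten round zeroes do exist \cite{CLR}, and they account for the extreme rays that are not squares \cite{BHORS}. By the proposition, the ninth zero of such a sextic and the eighth zero of such a quartic are never in general position with respect to the earlier ones.

\subsection{Quartics in Many Variables.}
The table compares the largest $k$ in \eqref{oldrange} with the largest $k$ in Theorem \ref{main} for $2d=4$.
$$
\begin{array}{l|cccccc}
n & 4 & 5 & 6 & 7 & 10 & 20\\ \hline
\text{range \eqref{oldrange}} & 6 & 10 & 15 & 21 & 45 & 190\\
\text{Theorem \ref{main}} & 7 & 13 & 20 & 29 & 71 & 442
\end{array}
$$
Take $n=7$ and $k=28$. No quadric passes through $28$ general points of $\mathbb{RP}^6$. By Theorem \ref{main}, the face $Pos_{7,4}(S)$ has dimension $210-196=14$ on a nonempty open set of configurations. By \cite[Section 2.3]{Bl09} it is zero on another. The open set in Corollary \ref{fulldim} therefore cannot always be chosen dense.

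\section{Double Vanishing at General Points}\label{double}

We treat configurations as ordered tuples of distinct points. In local arguments we fix an affine chart $\R^{n-1}$ containing all the points involved, and regard forms as polynomials of degree at most $2d$. The gradient $\nabla p(s)$ and the Hessian $H_p(s)$ are taken in this chart, and $p$ is \emph{singular} at $s$ if $p(s)=0$ and $\nabla p(s)=0$. A configuration is in \emph{general linear position} if any $n$ or fewer of its points are affinely independent.

Let
$$\cN_k=\{(S,p)\mid S=(s_1,\dots,s_k) \text{ is independent and } p\in\II(S)\}.$$
This is a vector bundle of rank $N-nk$ over a Zariski open set of configurations, so $\dim\cN_k=N-k$. Its tangent space at $(S,p)$ consists of the vectors $(\dot s_1,\dots,\dot s_k;\dot p)$ with
\begin{equation}\label{tangent}
\dot p(s_j)=0,\qquad \nabla\dot p(s_j)+H_p(s_j)\dot s_j=0\qquad (j=1,\dots,k).
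\end{equation}
The corresponding complex bundle $\cN_k^{\C}$ is irreducible, and every nonempty open subset of $\cN_k$ is Zariski dense in it.

We use two known results.

\begin{theorem}\label{known}
Let $S$ be a general set of $k$ points in $\mathbb{CP}^{n-1}$.
\begin{enumerate}
\item If $nk<N$ then $S$ is independent. If $nk\geq N$ then $\II(S)=0$, unless $(n,2d,k)$ is $(3,4,5)$, $(4,4,9)$ or $(5,4,14)$. In these three cases $\II(S)$ is spanned by the square of the quadric through $S$.
\item If $nk<N$ and $(n,2d,k)$ is not exceptional, then a general form singular on $S$ has no other singular points, and its Hessian at each point of $S$ is nondegenerate.
\end{enumerate}
\end{theorem}

Part (1) is the Alexander--Hirschowitz theorem \cite{AH} in even degree $2d\geq4$; see also \cite{BO}. Part (2) is the classification of weakly defective Veronese varieties in these degrees, due to Chiantini and Ciliberto \cite{CC}, Ballico \cite{Bal} and Mella \cite{Me}. A summary is given in \cite[Section 1]{COV}.

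\begin{prop}[{\cite[Sections 3 and 4]{Bl09}, \cite[Sections 1 and 2]{BIK}}]\label{dindep}
Let $m\geq 2$ and $k\leq\binom{n+m-1}{m}-n$. For $S$ in a dense open set of configurations of $k$ real points, the forms in $I_{1,m}(S)$ have no common zero outside $S$, and their gradients span $\R^{n-1}$ at each point of $S$.
\end{prop}

The next lemma is the perturbation argument of Hilbert and Reznick \cite[Section 3]{Rez}, with the zeroes allowed to move.

\begin{lemma}\label{open}
The pairs $(S,p)$ such that $p$ is nonnegative, $Z(p)=S$ and $p$ is round on $S$ form an open subset of $\cN_k$. In particular, the positively independent configurations form an open set, and $\dim \p(S)=N-nk$ for each of them.
\end{lemma}

\begin{proof}
Let $(S,p)$ be such a pair. Choose disjoint closed balls around the $s_j$ on which $H_p$ is positive definite. Let $(S',p')\in\cN_k$ be close to $(S,p)$. By compactness, $p'$ is positive outside the balls and $H_{p'}$ is positive definite on them. Each ball contains a point $s_j'$ at which $p'$ is singular, so by strict convexity $p'$ is positive on the rest of that ball.
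\end{proof}

\subsection{Moving Singular Points.}
If the general member of $\cN_k$ has a degenerate Hessian at $s_j$, then it is singular along a curve through $s_j$. This principle goes back to Terracini and was developed in \cite{CC}. We need a version for subfamilies of small codimension, where it may fail at a few of the points.

\begin{lemma}\label{bertini}
Let $\cF$ be a manifold, and let $z\mapsto (S(z),p_z)\in\cN_k$ and $z\mapsto s_0(z)\in\R^{n-1}$ be smooth maps on $\cF$. Suppose that for every $z$ the set $S(z)$ is positively independent, $s_0(z)\notin S(z)$, and $p_z$ is singular at $s_0(z)$. Suppose also that the differential of $\cF\to\cN_k$ has rank at least $\dim\cN_k-n$ everywhere.

Then there are a nonempty open set $\cF'\subseteq\cF$ and a set $G\subseteq\{1,\dots,k\}$, omitting at most $n-1$ indices, with the following property. Let $j\in G$, and let $v_j:\cF'\to\R^{n-1}$ be smooth with $H_{p_z}(s_j(z))v_j(z)=0$. Then, locally in $z$ and for small $\tau$, there is a smooth map $\sigma_j(z,\tau)$ such that
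$$\sigma_j(z,0)=s_j(z),\qquad \frac{\partial\sigma_j}{\partial\tau}(z,0)=v_j(z),\qquad p_z \text{ is singular at } \sigma_j(z,\tau).$$
\end{lemma}

\begin{proof}
Write $K_j=\ker H_{p_z}(s_j(z))$, and let $dp$ and $ds_j$ be the differentials of $z\mapsto p_z$ and $z\mapsto s_j(z)$. By \eqref{tangent}, $ds_j$ maps $\ker dp$ into $K_j$. Choose $\cF'$ so that the dimensions of the $K_j$ and of $\ker dp$, and the ranks of all the maps $\ker dp\to K_j$, are constant on it. Let $G$ be the set of $j$ for which $\ker dp\to K_j$ is onto.

Fix $z\in\cF'$ and let $E$ be the image of $T_z\cF$ in the tangent space of $\cN_k$. By \eqref{tangent}, the tangent vectors of $\cN_k$ with $\dot p=0$ form the space $K=K_1\oplus\dots\oplus K_k$. The image of $\ker dp$ is $E\cap K$.

Differentiating $p_z(s_0(z))=0$ and using $\nabla p_z(s_0(z))=0$, we see that the functional $\dot p(s_0)$ vanishes on $E$. It also vanishes on $K$. It does not vanish on the whole tangent space, which contains $(0;p_*)$ for a nonnegative form $p_*$ with $Z(p_*)=S(z)$. Therefore
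$$\dim K-\dim(E\cap K)=\dim(E+K)-\dim E\leq n-1.$$
Each $j\notin G$ gives a nonzero functional on $K_j$ whose pullback to $K$ vanishes on $E\cap K$. These pullbacks are linearly independent, so $G$ omits at most $n-1$ indices.

For $j\in G$ we lift $v_j$ to a smooth vector field on $\cF'$ with values in $\ker dp$. Let $\phi_\tau$ be its local flow. The form $p_z$ is constant along the flow, so $\sigma_j(z,\tau)=s_j(\phi_\tau(z))$ has the required properties.
\end{proof}

\section{The Boundary of a Face}\label{bdsection}

In this section and the next, $k$ satisfies the hypotheses of Theorem \ref{boundary}. Let $\Omega$ be the open set of positively independent configurations of $k$ points, which we may assume to be nonempty. Put
$$\cB=\{(S,f)\mid S\in\Omega,\ f \text{ is a nonzero boundary point of } \p(S)\}\subset\cN_k.$$
This set is semialgebraic. Each $\p(S)$ is a closed pointed convex cone of dimension $N-nk>n$. The fibers of $\cB\to\Omega$ are thus topological manifolds of dimension $N-nk-1$, and $\dim\cB=N-k-1$. We call $(S,f)\in\cB$ \emph{good} if $f$ has the properties in part (1) of Theorem \ref{boundary}.

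We refer to \cite{BCR} for standard facts on semialgebraic sets. A Nash manifold is a semialgebraic analytic submanifold. Our goal is the following statement.

\begin{prop}\label{key}
Every Nash manifold $B\subseteq\cB$ of dimension $N-k-1$ contains a good pair.
\end{prop}

Fix such a $B$. It is a hypersurface in $\cN_k$. We are free to \emph{shrink} it, that is, to replace it by a nonempty open subset, which we take to be connected and semialgebraic. Comparing dimensions of fibers, we may assume that $B\to\Omega$ is a submersion. We may also assume that the ranks of the Hessians $H_f(s_j)$ are constant on $B$, and that every $S$ that occurs is in general linear position.

Let $N'=\dim P_{n,2d-1}$. Since $(n-2)(d-1)\geq1$ and $N'\geq 2n$, we have
$$k<\frac Nn=\frac{n+2d-1}{2dn}\,N'\leq\frac{N'}2\leq N'-n.$$
By Proposition \ref{dindep} with $m=2d-1$, we may therefore assume that every $S$ that occurs satisfies:
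\begin{equation}\label{separate}
\text{for each } s_0\notin S \text{ there is } g\in I_{1,2d-1}(S) \text{ with } g(s_0)\neq0.
\end{equation}

There are two cases. In the \emph{round case} $f$ is round on $S$ for all $(S,f)\in B$. In the \emph{degenerate case}, after renumbering, $\ker H_f(s_1)$ has constant dimension $e\geq1$ on $B$. In the round case we put $e=0$.

\subsection{Degenerate Hessians.}
We first show that the kernel of a degenerate Hessian cannot prefer some of the other zeroes. For $A\subset\{2,\dots,k\}$ with $|A|=n-2$, let $V_A\subset\R^{n-1}$ be the hyperplane spanned by the vectors $s_j-s_1$ with $j\in A$.

\begin{lemma}\label{symmetry}
In the degenerate case there is no $A$ such that $\ker H_f(s_1)\subseteq V_A$ on a nonempty open subset of $B$.
\end{lemma}

\begin{proof}
We work on the part of $\cN_k^\C$ over the chart $\C^{n-1}$. The function $D(S,p)=\det H_p(s_1)$ is a polynomial of degree $n-1$ on the fibers. It is not identically zero, because $\Omega$ is nonempty. Over the function field of the base it has at most $n-1$ irreducible factors. Hence at most $n-1$ irreducible components of $\{D=0\}$ dominate the base. The Zariski closure $\mathcal D$ of $B$ is one of them, and every nonempty open subset of $B$ is Zariski dense in $\mathcal D$.

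The symmetric group on $s_2,\dots,s_k$ acts on $\cN_k^\C$, preserves $D$ and permutes these components. The stabilizer of $\mathcal D$ has index at most $n-1<k-1$. The action on its cosets thus has a nontrivial kernel. Since $k-1\geq5$, the stabilizer contains the alternating group, which is transitive on the sets $A$.

The condition $\ker H_p(s_1)\subseteq V_A$ is constructible. If it holds on an open subset of $B$, then it holds at a general point of $\mathcal D$. By transitivity it then holds there for every $A$. The hyperplanes $V_A$ intersect in $0$, so $H_p(s_1)$ is invertible at a general point of $\mathcal D$. This contradicts $D|_{\mathcal D}=0$.
\end{proof}

\subsection{The New Zero.}
From now on $X=(s_0,s_1,\dots,s_k)$ denotes a configuration of $k+1$ points, and $S=(s_1,\dots,s_k)$.

\begin{lemma}\label{newzero}
After shrinking $B$, there is a manifold $M$ of pairs $(X,f)$, of dimension $N-k-1+e$, such that $f(s_0)=0$ and $(X,f)\mapsto(S,f)$ is a submersion $M\to B$. In the degenerate case we can arrange in addition that $\dim\ker H_f(s_0)=e$ and that $X$ is in general linear position, for all $(X,f)\in M$.
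\end{lemma}

\begin{proof}
In the round case each $f$ has a zero outside $S$, since otherwise it would be an interior point of $\p(S)$ by Lemma \ref{open}. Choose such a zero $s_0$ as a semialgebraic function on $B$. After shrinking, $s_0$ is analytic and all the points lie in one chart. Let $M$ be the graph of $s_0$.

Consider the degenerate case. Fix $(S,f)\in B$ and a nonzero vector $v$ in $K_1=\ker H_f(s_1)$. The function
$$\theta(S',p)=\ip{H_p(s_1')v}{v}$$
on $\cN_k$ is nonnegative on $B$ and vanishes at $(S,f)$. Its differential there is not zero, since it is positive on $(0;p_*)$ for a nonnegative form $p_*$ that is round on $S$. As $B$ is a hypersurface, its tangent space at $(S,f)$ is $\ker d\theta$.

For $w\in K_1$ the vector $(w,0,\dots,0;0)$ is tangent to $\cN_k$, and $d\theta$ takes on it the value $\nabla^3f(s_1)[v,v,w]$. Since $f$ is nonnegative, its cubic term at $s_1$ vanishes identically on $K_1$, so this value is zero. Thus all these vectors are tangent to $B$.

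It follows from \eqref{tangent} that the differential of the map
$$\rho:(S,f)\mapsto(s_2,\dots,s_k,f)$$
on $B$ has kernel $K_1$ at every point. By the constant rank theorem we can identify a piece of $B$ analytically with a product of balls $U\times U'$, where $\dim U'=e$ and the fibers of $\rho$ are the sets $\{y\}\times U'$. For two points $(y,a)$ and $(y,a')$ of the same fiber, let $(S,f)$ be the first, and let $s_0=s_1(y,a')$. This embeds $M_0=U\times U'\times U'$ as a manifold of triples $(s_0,S,f)$ of dimension $N-k-1+e$. Since $(y,a')$ lies in $B$ and has the same form $f$, we have $f(s_0)=0$ and $\dim\ker H_f(s_0)=e$.

Suppose that, on an open subset of $M_0$, the point $s_0$ lies on the affine hyperplane through $n-1$ points of $S$ with fixed indices. For $(y,a)$ in an open set, analyticity shows that $s_1(y,a')$ lies on this hyperplane for all $a'\in U'$. Taking $a'=a$, we see that $s_1$ is one of the $n-1$ points. Differentiating at $a'=a$ gives $K_1\subseteq V_A$, where $A$ indexes the other $n-2$ points. This contradicts Lemma \ref{symmetry}. Hence $X$ is in general linear position on a dense open subset $M$ of $M_0$. In particular $s_0\notin S$ there.
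\end{proof}

\subsection{Relations.}
A \emph{relation} on $X$ is a tuple $\lambda=(\mu_j,v_j)_{j=0}^k$, with $\mu_j\in\R$ and $v_j\in\R^{n-1}$, such that
\begin{equation}\label{relation}
\sum_{j=0}^k\bigl(\mu_j\,q(s_j)+\ip{v_j}{\nabla q(s_j)}\bigr)=0\qquad\text{for all } q\in P_{n,2d}.
\end{equation}
Let $\Lambda(X)$ be the space of relations and let $c=\dim\Lambda(X)$. Then
\begin{equation}\label{dimI}
\dim\II(X)=N-n(k+1)+c.
\end{equation}
For $p\in\II(X)$ and $\lambda\in\Lambda(X)$ put
$$\bH_p(\lambda)=\bigl(H_p(s_0)v_0,\dots,H_p(s_k)v_k\bigr)\in(\R^{n-1})^{k+1}.$$

After shrinking $M$, the map $(X,f)\mapsto X$ is a submersion onto a submanifold $T\subseteq(\R^{n-1})^{k+1}$, and $c$ is constant on $T$. The spaces $\Lambda(X)$ and $\II(X)$ then form vector bundles over $T$. Let $\gamma$ be the codimension of $T$, and let $\nu_X=(T_XT)^\perp$ be its normal space at $X$. The number $\gamma$ measures how special the new zero is. We will eventually show that $\gamma=0$.

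\begin{lemma}\label{normal}
Let $(X,f)\in M$.
\begin{enumerate}
\item $\bH_p(\lambda)\in\nu_X$ for all $p\in\II(X)$ and $\lambda\in\Lambda(X)$.
\item The map $\bH_f:\Lambda(X)\to\nu_X$ is onto, and $c=\gamma+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a curve in $T$ through $X$ with velocity $(\dot s_0,\dots,\dot s_k)$, and extend $p$ along it to a section of the bundle $\II$. Differentiating gives $\dot p(s_j)=0$ and $\nabla\dot p(s_j)=-H_p(s_j)\dot s_j$ for $0\leq j\leq k$. Now \eqref{relation} with $q=\dot p$ reads $\sum_j\ip{H_p(s_j)v_j}{\dot s_j}=0$. This proves (1).

The manifold $M$ lies in the bundle $\II$ over $T$. By \eqref{dimI},
$$N-k-1+e\leq (k+1)(n-1)-\gamma+N-n(k+1)+c,$$
that is, $\gamma+e\leq c$. It therefore suffices to prove that $\dim\ker\bH_f\leq e$, for then $\gamma\leq c-e\leq\operatorname{rank}\bH_f\leq\gamma$.

A relation is determined by $v_0$. Indeed, suppose that $v_0=0$. Applying \eqref{relation} to a nonnegative form with zero set $S$ gives $\mu_0=0$, and then $\lambda=0$ because $S$ is independent. In the degenerate case, $\ker\bH_f$ thus embeds in $\ker H_f(s_0)$, which has dimension $e$.

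In the round case, a relation $\lambda\in\ker\bH_f$ has $v_1=\dots=v_k=0$. Take $g$ as in \eqref{separate}, and let $\ell$ be any affine linear function with $\ell(s_0)=0$. Applying \eqref{relation} to $\ell g$ gives $\ip{v_0}{\nabla\ell}=0$. Hence $v_0=0$ and $\lambda=0$.
\end{proof}

\begin{lemma}\label{glp}
After shrinking $M$, every $X\in T$ is in general linear position.
\end{lemma}

\begin{proof}
Only the round case remains. Suppose that no $X\in T$ is in general linear position. After shrinking, there is a set $A\subset\{1,\dots,k\}$ of size $n-1$ such that, for all $X\in T$, the point $s_0$ lies on the affine hyperplane through the $s_j$ with $j\in A$.

This condition is the vanishing of a determinant, whose gradient at $X$ lies in $\nu_X$. The $s_0$-component of the gradient is $\nabla\ell\neq0$, where $\ell$ is an affine equation of the hyperplane. Its $s_j$-component is zero for $j\notin A\cup\{0\}$. By Lemma \ref{normal}(2) and roundness, there is a relation with
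$$H_f(s_0)v_0=\nabla\ell,\qquad v_j=0\ \text{ for } j\notin A\cup\{0\}.$$
Take $g$ as in \eqref{separate}. The polynomial $\ell g$ vanishes on $X$ and is singular at $s_j$ for $j\in A$. So \eqref{relation} gives
$$0=\ip{v_0}{\nabla\ell}=\ip{v_0}{H_f(s_0)v_0}.$$
Since $H_f(s_0)$ is positive semidefinite, $H_f(s_0)v_0=0$. This contradicts $\nabla\ell\neq0$.
\end{proof}

\section{The New Zero is General}\label{gensection}

We keep the notation of the previous section. For $\lambda\in\Lambda(X)$ and $G\subseteq\{1,\dots,k\}$, let $v^G(\lambda)\in(\R^{n-1})^{k+1}$ have components $v_j$ for $j\in G$ and $0$ otherwise. The next lemma is the transversality that comes from nonnegativity.

\begin{lemma}\label{transverse}
Let $(X,f)\in M$, and suppose that $G$ omits at most $n-1$ elements of $\{1,\dots,k\}$. If $v^G(\lambda)$ is tangent to $T$, then $\bH_f(\lambda)=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{normal}(1), $v^G(\lambda)$ is orthogonal to $\bH_f(\lambda)$:
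$$\sum_{j\in G}\ip{H_f(s_j)v_j}{v_j}=0.$$
All these Hessians are positive semidefinite, so $H_f(s_j)v_j=0$ for $j\in G$.

Now apply \eqref{relation} to the polynomials $\ell\,\partial f/\partial x_i$, where $\ell$ is affine linear and $1\leq i\leq n-1$. We obtain
$$\sum_{j=0}^k\ell(s_j)\,H_f(s_j)v_j=0.$$
At most $n$ indices in $\{0,\dots,k\}$ lie outside $G$, and the corresponding points are affinely independent by Lemma \ref{glp}. We can therefore prescribe the values of $\ell$ at these points. It follows that $H_f(s_j)v_j=0$ for every $j$.
\end{proof}

\begin{lemma}\label{gammazero}
We have $\gamma=0$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\geq1$, and put $r=N-n(k+1)\geq1$. We will find an open subset of $\cN_{k+1}$ consisting of forms that are singular along a curve.

\emph{Step 1: forms with degenerate Hessians.} Choose a local section $X\mapsto(X,f_X)$ of $M\to T$. By Lemma \ref{normal}(2), there are relations $\lambda^1(X),\dots,\lambda^\gamma(X)$, depending smoothly on $X$ in an open subset of $T$, that $\bH_{f_X}$ maps to a basis of $\nu_X$. For $u\in\R^\gamma$ put
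$$\lambda(X,u)=\sum_i u_i\lambda^i(X),$$
and write $v_j(X,u)$ for the vector components of this relation.

Let $u$ lie on the unit sphere $\mathbb S^{\gamma-1}$. By Lemma \ref{normal}(1), $p\mapsto\bH_p(\lambda(X,u))$ maps $\II(X)$ to $\nu_X$. These spaces have dimensions $r+c$ and $\gamma\leq c$, so the kernel has dimension at least $r$. On an open set $U\subseteq T\times\mathbb S^{\gamma-1}$ where the rank is constant, choose smooth, linearly independent sections $p^1(X,u),\dots,p^r(X,u)$ of the kernel. Put
$$\cF=U\times\R^r,\qquad p_z=\sum_i a_i\,p^i(X,u)\quad\text{for } z=(X,u,a)\in\cF.$$
By construction $p_z$ is singular on $X$, and $H_{p_z}(s_j)v_j(X,u)=0$ for all $j$.

\emph{Step 2: curves of singular points.} The map $X\mapsto S$ is a submersion on $T$, and varying $a$ moves $p_z$ in $r$ independent directions while $S$ stays fixed. Hence the map $z\mapsto(S,p_z)$ has rank at least
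$$k(n-1)+r=\dim\cN_k-n.$$
Lemma \ref{bertini} gives a set $G$ and, for $z$ in an open subset of $\cF$, curves $\sigma_j(z,\tau)$ with initial velocities $v_j(X,u)$ for $j\in G$. Let $Y(z,\tau)$ be the configuration obtained from $X$ by replacing $s_j$ with $\sigma_j(z,\tau)$ for all $j\in G$. Then $p_z$ is singular on $Y(z,\tau)$, and
\begin{equation}\label{expansion}
Y(z,\tau)=X+\tau\,L_X(u)+\tau^2R(z,\tau),\qquad L_X(u)=v^G(\lambda(X,u)),
\end{equation}
with $R$ smooth.

By Lemma \ref{transverse} and the choice of the $\lambda^i$, the vector $L_X(u)$ is tangent to $T$ only for $u=0$. Therefore $L_X$ is injective, and
\begin{equation}\label{directsum}
(\R^{n-1})^{k+1}=T_XT\oplus L_X(\R^\gamma).
\end{equation}
In particular, for each $z$ at least one of the curves $\sigma_j(z,\cdot)$ is not constant. So every $p_z$ has infinitely many singular points.

\emph{Step 3: these forms are general.} Fix $z$ and let $\tau\neq0$ be small. Let $J$ be the Jacobian matrix of $Y$ with respect to $(X,u,\tau)\in T\times\mathbb S^{\gamma-1}\times\R$. It is square. By \eqref{expansion}, its columns are
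$$\dot X+O(\tau),\qquad \tau\bigl(L_X(\dot u)+O(\tau)\bigr),\qquad L_X(u)+O(\tau),$$
where $\dot X$ and $\dot u$ run over bases of $T_XT$ and $u^\perp$. By \eqref{directsum}, $J$ is invertible and $J^{-1}=O(1/|\tau|)$. Also $\partial Y/\partial a=O(\tau^2)$, since the first two terms in \eqref{expansion} do not involve $a$.

Choose a linear map $\pi:P_{n,2d}\to\R^r$ that sends $p^1,\dots,p^r$, evaluated at our fixed $(X,u)$, to the standard basis. The Jacobian of $(z,\tau)\mapsto(Y(z,\tau),\pi(p_z))$ has the block form
$$\begin{pmatrix}J&O(\tau^2)\\ O(1)&I\end{pmatrix}.$$
The Schur complement of $J$ is $I+O(\tau)$, so this matrix is invertible. Near $(z,\tau)$, the map $Y$ is thus a submersion and the map $(z,\tau)\mapsto(Y(z,\tau),p_z)$ is an immersion. Its domain has dimension
$$(k+1)(n-1)+r=\dim\cN_{k+1}.$$

By Theorem \ref{known}(1), $Y(z,\tau)$ is independent on a smaller open set. The image of that set is open in $\cN_{k+1}$, and hence Zariski dense in $\cN_{k+1}^\C$. Every form in it has infinitely many singular points. This contradicts Theorem \ref{known}(2), since $(n,2d,k+1)$ is not exceptional.
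\end{proof}

We can now prove the main results.

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{gammazero}, $T$ is open. Theorem \ref{known}(1) gives $c=0$, and Lemma \ref{normal}(2) gives $e=0$. So the degenerate case does not occur, and $M$ is a submanifold of $\cN_{k+1}$ of dimension $N-k-1=\dim\cN_{k+1}$. It is therefore open in $\cN_{k+1}$.

By Theorem \ref{known}(2), $M$ contains a pair $(X,f)$ such that $f$ is singular only on $X$ and has nondegenerate Hessians there. Since $f$ is nonnegative, all its real zeroes are singular points. Hence $Z(f)=X$ and $f$ is round on $X$. The set $X$ is positively independent, and $(S,f)\in B$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{boundary}]
The pairs in $\cB$ that are not good form a semialgebraic set. By Proposition \ref{key}, its dimension is less than $N-k-1$. For $S$ in a dense open subset of $\Omega$, its fiber over $S$ therefore has dimension less than $N-nk-1$, and is nowhere dense in the boundary of $\p(S)$. This proves (1).

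For such $S$, consider the complex pairs $(s_0,p)$ such that $S\cup\{s_0\}$ is independent and $p$ is singular on $S\cup\{s_0\}$. They form a vector bundle over a Zariski open subset of $\mathbb{CP}^{n-1}$, which is irreducible of dimension $N-nk-1$. By (1), the Zariski closure of its image in $\II(S)\otimes\C$ contains the boundary of $\p(S)$. This boundary also has dimension $N-nk-1$, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $S$ is positively independent then $N-n|S|=\dim\II(S)\geq1$. The exceptional triples are excluded by Proposition \ref{exceptions}.

Conversely, suppose that $nk<N$ and that $(n,2d,k)$ is not exceptional. Put $k_0=\binom{n+d-1}{d}-n$. If $k\leq k_0$, take a general real configuration $S$. It is independent by Theorem \ref{known}(1). By Proposition \ref{dindep}, the sum of the squares of a basis of $I_{1,d}(S)$ has zero set $S$ and is round there. For ternary quartics this leaves only $k=4$, which was treated in Section \ref{four}.

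In all other cases $k_0\geq\max(n+1,6)$. Indeed, $k_0\geq\binom n2$ for $n\geq4$, and $k_0\geq7$ for $n=3$ and $d\geq3$. No number of points smaller than $k$ is exceptional, since in both exceptional triples the number of points is the largest integer below $N/n$. Theorem \ref{boundary} therefore lets us add one point at a time, from $k_0$ up to $k$.
\end{proof}

\section{Dimensional Gaps and the Dual Cone}\label{gaps}

\begin{proof}[Proof of Corollary \ref{fulldim}]
If $nk<N$ and the triple is not exceptional, use Theorem \ref{main} and Lemma \ref{open}. If it is exceptional, use Proposition \ref{exceptions}. If $nk\geq N$, then by Theorem \ref{known}(1) the space $\II(S)$ is zero or is spanned by a square, for general real $S$.
\end{proof}

Once $S$ is too large to lie on a hypersurface of degree $d$, the gap between the two faces is the whole dimension of $\p(S)$. For still larger $S$, multipliers of low degree do not close it either.

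\begin{cor}
Let $m\geq0$ and suppose that $\binom{n+d+m-1}{d+m}\leq k<N/n$. There is a nonempty open set of configurations $S$ of $k$ points such that
$$\dim\p(S)=N-nk\qquad\text{and}\qquad\sq(S)=\{0\}.$$
Moreover, for these $S$, no product of a nonzero form in $\p(S)$ with a nonzero form of degree $2m$ is a sum of squares.
\end{cor}

\begin{proof}
Intersect the open set of Corollary \ref{fulldim} with the dense open set on which $I_{1,d+m}(S)=0$. There $I_{1,d}(S)=0$ as well. If a sum of squares vanishes on $S$, then so does each of its terms. Hence no nonzero sum of squares of degree $2d$ or $2d+2m$ vanishes on $S$.
\end{proof}

For $m=0$ this range of $k$ is already nonempty for ternary forms of degree $10$, for quaternary sextics, and for quartics in seven variables.

Finally we turn to the dual cone $\p^*$, known as the moment cone. It consists of the sums of evaluation functionals $\mathrm{ev}_x$ with $x\in\R^n$, or equivalently of the sums of $2d$-th powers of real linear forms. Let $\mathrm{Sec}_k$ be the complex Zariski closure of the set of sums of $k$ evaluations. This is the cone over the $k$-th secant variety of the Veronese variety.

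\begin{cor}
Suppose that $\mathrm{Sec}_k$ is not the whole space. Then the sums of $k$ evaluations that lie on the boundary of $\p^*$ are Zariski dense in $\mathrm{Sec}_k$. In particular, $\mathrm{Sec}_k$ is contained in the Zariski closure of the boundary of $\p^*$.
\end{cor}

\begin{proof}
By Terracini's lemma (see \cite{BO}), the codimension of $\mathrm{Sec}_k$ is $\dim\II(S)$ for general $S$. Thus $\II(S)\neq0$ for all $S$. By Corollary \ref{fulldim}, there is a nonempty open set of tuples $(x_1,\dots,x_k)\in(\R^n)^k$ at which some nonzero nonnegative form vanishes. Such a form defines a supporting hyperplane of $\p^*$ at $\mathrm{ev}_{x_1}+\dots+\mathrm{ev}_{x_k}$. An open subset of $(\R^n)^k$ is Zariski dense in $(\C^n)^k$, so these sums are Zariski dense in $\mathrm{Sec}_k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} J. Alexander and A. Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. 4 (1995), 201--222.

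\bibitem{Bal} E. Ballico, \emph{On the weak non-defectivity of Veronese embeddings of projective spaces}, Cent. Eur. J. Math. 3 (2005), 183--187.

\bibitem{Bl09} G. Blekherman, \emph{Dimensional differences between nonnegative polynomials and sums of squares}, arXiv:0907.1339.

\bibitem{Bl12} G. Blekherman, \emph{Nonnegative polynomials and sums of squares}, J. Amer. Math. Soc. 25 (2012), 617--635.

\bibitem{BHORS} G. Blekherman, J. Hauenstein, J. C. Ottem, K. Ranestad and B. Sturmfels, \emph{Algebraic boundaries of Hilbert's SOS cones}, Compos. Math. 148 (2012), 1717--1735.

\bibitem{BIK} G. Blekherman, S. Iliman and M. Kubitzke, \emph{Dimensional differences between faces of the cones of nonnegative polynomials and sums of squares}, Int. Math. Res. Not. (2015); arXiv:1305.0642.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BO} M. C. Brambilla and G. Ottaviani, \emph{On the Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra 212 (2008), 1229--1251.

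\bibitem{CC} L. Chiantini and C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002), 151--178.

\bibitem{COV} L. Chiantini, G. Ottaviani and N. Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. 369 (2017), 4021--4042.

\bibitem{CLR} M. D. Choi, T. Y. Lam and B. Reznick, \emph{Real zeros of positive semidefinite forms. I}, Math. Z. 171 (1980), 1--26.

\bibitem{Hil} D. Hilbert, \emph{\"Uber die Darstellung definiter Formen als Summe von Formenquadraten}, Math. Ann. 32 (1888), 342--350.

\bibitem{Me} M. Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. 358 (2006), 5523--5538.

\bibitem{Rez} B. Reznick, \emph{On Hilbert's construction of positive polynomials}, arXiv:0707.2156.

\end{thebibliography}
\end{document}
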